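\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\Pm}{\mathcal P}
\newcommand{\J}{\mathcal J}
\newcommand{\hJ}{\widehat{\mathcal J}}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\Exp}{\mathrm{Exp}\,}

\begin{document}

\begin{center}
{\Large A short proof of the criterion of weak spectral synthesis\\[3pt]
in the Schwartz space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a short direct proof of N.F.~Abuzyarova's criterion of weak localizability
for stable submodules of entire functions, and of the dual criterion of weak
spectral synthesis for the differentiation operator in $C^\infty(a;b)$.
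The proof rests on one norm estimate for a multiplier and on Liouville's theorem.
\end{abstract}

\section{Introduction}

Let $-\infty\le a<b\le+\infty$, and let $\E(a;b)=C^\infty(a;b)$ carry its usual
Fr\'echet topology. A closed subspace $W\ne\E(a;b)$ is called {\it $D$-invariant}
if the operator $D=\mathrm d/\mathrm dt$ maps it into itself. We write $\sigma(W)$
for the spectrum of $D|_W$, and $\Exp W$ for the set of exponential monomials
$t^je^{-\ii\lambda t}$ lying in $W$. For a relatively closed interval
$I\subset(a;b)$, possibly a point, let $W_I$ consist of the functions vanishing
on $I$ with all their derivatives. Among the intervals with $W_I\subset W$ there
is a smallest one, $I_W$ (see Proposition~\ref{dual}). The subspace $W$
{\it admits weak spectral synthesis} if
\begin{equation}
W=\overline{W_{I_W}+\operatorname{span}\Exp W}.
\label{ws}
\end{equation}

A.~Aleman and B.~Korenblum \cite{AK} showed that $\sigma(W)$ is either the whole
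plane or a discrete set, that is, a set without finite limit points. They asked
whether (\ref{ws}) always holds in the second case. A.~Aleman, A.~Baranov and
Yu.~Belov \cite{ABB} proved that it does if $I_W$ is non-compact or if the
spectrum has less than critical density, and that it may fail at the critical
density. Their proof uses mixed systems in the Paley--Wiener space and theorems
of Beurling--Malliavin type. The spectra of critical density that force
(\ref{ws}) were described by Baranov and Belov \cite{BB} by means of
de~Branges spaces.

A criterion covering all subspaces with discrete spectrum was announced by
N.F.~Abuzyarova in \cite{A-DAN} and proved in \cite[Theorems 1 and 4]{A}. It is
stated in terms of the submodule $\J$ of entire functions that annihilates $W$.
Namely, (\ref{ws}) holds if and only if, for some non-zero $\varphi\in\J$, the
submodule $\J$ contains all elements of the ambient module of the form
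$\omega\varphi$ with $\omega$ entire of minimal exponential type.

The proof in \cite{A} depends on the individual theorem from
I.F.~Krasichkov-Ternovskii's theory of local description \cite{KT1}. It also needs
a preliminary lemma based on estimates outside exceptional sets, and it treats
three cases according to the position of the indicator diagram of $\varphi$. The
same scheme is followed for ultradifferentiable functions in \cite{A-UDF}. We know
of no other proof of the criterion.

The proof given here dispenses with the individual theorem, the preliminary lemma
and the division into cases. To a functional annihilating $\J$ and a function
$\psi$ that ought to belong to $\J$ we attach an entire function $\omega$.
Multiplication by $\omega$ is bounded on $\J$ in a weighted supremum norm, and
this single estimate is used twice. Applied to all elements of $\J$, it shows that
$\omega$ has minimal type. Applied to $\varphi,\omega\varphi,\omega^2\varphi,\dots$,
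it shows that $\omega$ is bounded. Besides elementary function theory and distribution theory, we need the
Hahn--Banach theorem, the Paley--Wiener--Schwartz theorem and the addition of
indicators in the Cartwright class. All three are needed in \cite{A} as well.
The origins of the ideas are recorded in Remark~\ref{credit}.

Section 2 fixes the notation and proves the part of the duality that we use.
Section 3 contains the proof of the criterion for submodules and a short derivation
of the sufficient conditions of \cite{A}. In Section 4 these results are restated
for $D$-invariant subspaces.

\section{Dual scheme}

{\bf 1.} By a {\it weight} we mean a function
$$
w(z)=(1+|z|)^N\exp(dy^+-cy^-),\qquad y=\mathrm{Im}\,z,\quad y^\pm=\max\{0,\pm y\},
$$
where $N\ge0$ is an integer and $[c;d]\subset(a;b)$ is a segment. Let $P_w$ be the
Banach space of entire functions with $\|\varphi\|_w=\sup|\varphi|/w<\infty$. The
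{\it Schwartz module} $\Pm=\Pm(a;b)$ is the inductive limit of the spaces $P_w$.
Any two of its elements lie in a common $P_w$. A continuous linear functional $L$
on $\Pm$ has a finite norm $\|L\|_w$ on each $P_w$.

Each weight satisfies $w(\zeta)\le M_ww(z)$ for $|\zeta-z|\le2$, with a constant
$M_w\ge1$. Consequently,
\begin{equation}
\Big\|\frac{g}{z-\lambda}\Big\|_w\le M_w\|g\|_w
\qquad\text{if } g\in P_w,\ g(\lambda)=0 .
\label{div}
\end{equation}
Indeed, the required bound is obvious for $|z-\lambda|\ge1$, and inside the circle
$|z-\lambda|=1$ it follows from the maximum principle.

We use two classical theorems.

\smallskip
{\sl The Paley--Wiener--Schwartz theorem} \cite[Theorem 7.3.1]{H}. {\it The
transform $\F(S)(z)=(S,e^{-\ii tz})$ is a bijection of $\E'(a;b)$ onto $\Pm$. The
support of $S$ lies in $[c;d]$ if and only if $\F(S)\in P_w$ for a weight $w$ with
this segment and some $N$.}

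\smallskip
The {\it Cartwright class} consists of the entire functions $\omega$ of exponential
type with $\int_{\mathbb R}\log^+|\omega(x)|\,(1+x^2)^{-1}\,\mathrm dx<\infty$. It
contains $\Pm$.

\smallskip
{\sl Addition of indicators} \cite[Lecture 16]{L}. {\it The indicator of a non-zero
function $\omega$ of the Cartwright class equals
$d_\omega(\sin\theta)^+-c_\omega(\sin\theta)^-$ for some $c_\omega\le d_\omega$.
If $\omega$ is entire, and $\varphi$ and $\omega\varphi$ are non-zero functions of
this class, then $\omega$ belongs to it too, and}
\begin{equation}
c_{\omega\varphi}=c_\omega+c_\varphi,\qquad d_{\omega\varphi}=d_\omega+d_\varphi .
\label{add}
\end{equation}

Such a function $\omega$ has minimal type exactly when $c_\omega=d_\omega=0$. For
$\varphi=\F(S)\ne0$ the segment $[c_\varphi;d_\varphi]$ is the convex hull of the
support of $S$.

\medskip
{\bf 2.} A {\it submodule} will always be a closed subspace $\J\ne\{0\}$ of $\Pm$
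with $z\J\subset\J$. Let $n_\varphi(\lambda)$ be the order of vanishing of $\varphi$
at $\lambda$, and put
$$
n_\J(\lambda)=\min n_\varphi(\lambda),\qquad c_\J=\inf c_\varphi,\qquad
d_\J=\sup d_\varphi ,
$$
where $\varphi$ runs over $\J\setminus\{0\}$. The {\it zero set} $\Lambda_\J$
consists of the points with $n_\J(\lambda)>0$, counted with these multiplicities.
Define
$$
\hJ=\{0\}\cup\{\psi\in\Pm\setminus\{0\}:\ n_\psi\ge n_\J,\ \
[c_\psi;d_\psi]\subset[c_\J;d_\J]\}.
$$
Then $\J\subset\hJ$, and $\J$ is called {\it weakly localizable} if $\J=\hJ$.

The submodule $\J$ is {\it stable at} $\lambda$ if $\varphi/(z-\lambda)\in\J$
whenever $\varphi\in\J$ and $n_\varphi(\lambda)>n_\J(\lambda)$. It is {\it stable}
if this holds for every $\lambda$.

For a non-zero $\varphi\in\Pm$ let $\J(\varphi)$ be the set of all products
$\omega\varphi\in\Pm$ with $\omega$ entire of minimal exponential type. The
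definition in \cite{A} also asks that $\omega$ be in the Cartwright class, which is
automatic by the theorem just quoted. By (\ref{add}), all non-zero elements of
$\J(\varphi)$ have the segment $[c_\varphi;d_\varphi]$. Hence
\begin{equation}
\J(\varphi)\subset\hJ\qquad\text{for every non-zero }\varphi\in\hJ .
\label{nec}
\end{equation}

\medskip
{\bf 3.} For a subspace $W\subset\E(a;b)$ let $W^0\subset\E'(a;b)$ be its
annihilator. The following facts are known (see \cite{AK}, \cite{A}). We prove
them to keep the paper self-contained.

\begin{proposition}
Let $W$ be $D$-invariant. Then $\J=\F(W^0)$ is a submodule, and

1) $I_W=[c_\J;d_\J]\cap(a;b)$, and $t^je^{-\ii\lambda t}\in W$ if and only if
$j<n_\J(\lambda)$;

2) $W$ admits weak spectral synthesis if and only if $\J$ is weakly localizable;

3) $\J$ is stable at every point $\lambda$ with $-\ii\lambda\notin\sigma(W)$.
\label{dual}
\end{proposition}

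\begin{proof}
For $f\in\E(a;b)$ put $L_f(\varphi)=(\F^{-1}(\varphi),f)$. On $P_w$ we have
$L_f(\varphi)=\frac1{2\pi}\int_{\mathbb R}\varphi(x)\F(\chi f)(-x)\,\mathrm dx$,
where $\chi\in C_0^\infty(a;b)$ equals $1$ near the segment of $w$. So $L_f$ is
continuous on $\Pm$. Also,
\begin{equation}
L_f((z-\lambda)\varphi)=L_{(\ii D-\lambda)f}(\varphi).
\label{adj}
\end{equation}
Thus $\J=\bigcap_{f\in W}\ker L_f$ is closed and $z\J\subset\J$. It is non-zero
because $W\ne\E(a;b)$.

1) The annihilator of $W_I$ consists of the distributions supported in $I$
\cite[Theorem 2.3.3]{H}. By the Hahn--Banach theorem, $W_I\subset W$ if and only if
$I$ contains $[c_\varphi;d_\varphi]$ for all non-zero $\varphi\in\J$. This gives
$I_W$. Similarly, $t^je^{-\ii\lambda t}\in W$ if and only if
$\varphi^{(j)}(\lambda)=0$ for all $\varphi\in\J$. Applying $D+\ii\lambda$ lowers the
degree $j$ without leaving $W$, so this happens exactly for $j<n_\J(\lambda)$.

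2) By 1), $\F$ maps the annihilator of the right-hand side of (\ref{ws}) onto $\hJ$.
Closed subspaces coincide if and only if their annihilators do.

3) Let $\varphi\in\J$ and $\varphi(\lambda)=0$. Every $f\in W$ equals
$(\ii D-\lambda)u$ for some $u\in W$. By (\ref{adj}),
$L_f(\varphi/(z-\lambda))=L_u(\varphi)=0$. Hence $\varphi/(z-\lambda)\in\J$.
\end{proof}

\section{Weakly localizable submodules in $\Pm(a;b)$}

{\bf 1.} In this section $\J$ is a submodule that is stable at all points outside
a discrete set $Z$. Every stable submodule has this property. Enlarging $Z$, we
assume that it contains $\Lambda_\J$.

Let $L$ be a continuous linear functional on $\Pm$ that vanishes on $\J$. For
$\psi\in\hJ$ and $\lambda\notin Z$ put
\begin{equation}
\omega_\psi(\lambda)=L\Big(\frac{\psi-g}{z-\lambda}\Big),\qquad
\text{where } g\in\J,\quad g(\lambda)=\psi(\lambda).
\label{om}
\end{equation}
Such a function $g$ exists because $\lambda\notin\Lambda_\J$. The value does not
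depend on $g$: for two choices $g_1,g_2$, stability gives
$(g_1-g_2)/(z-\lambda)\in\J$.

Fix two distinct points $\mu,\nu\notin Z$ and let $p(z)=(z-\mu)(z-\nu)$. Then
$p\psi\in\hJ$, and (\ref{om}) with $g=0$ gives
$$
\omega_{p\psi}(\mu)-\omega_{p\psi}(\nu)=L((z-\nu)\psi)-L((z-\mu)\psi)
=(\mu-\nu)L(\psi).
$$
Therefore, by the Hahn--Banach theorem,
\begin{equation}
\text{\it if $\omega_{p\psi}$ is constant for every such $L$, then $\psi\in\J$.}
\label{test}
\end{equation}

\begin{lemma}
For every $\psi\in\hJ$ the function $\omega=\omega_\psi$ extends to an entire
function of minimal exponential type. For each weight $w$ with $\psi\in P_w$ there
is a constant $C$ such that
\begin{equation}
\|\omega\varphi\|_w\le C\|\varphi\|_w\qquad\text{for all }\varphi\in\J\cap P_w .
\label{mult}
\end{equation}
\label{main}
\end{lemma}

\begin{proof}
Take a non-zero $\varphi\in\J$ and a weight $w$ with $\varphi,\psi\in P_w$, and put
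$q=\psi/\varphi$. If $\lambda\notin Z$ and $\varphi(\lambda)\ne0$, we may use
$g=q(\lambda)\varphi$ in (\ref{om}), so that
$$
\omega(\lambda)=L(G_\lambda),\qquad
G_\lambda(z)=\frac{\psi(z)-q(\lambda)\varphi(z)}{z-\lambda}.
$$
By (\ref{div}), at every point $\lambda$ where $q$ is holomorphic,
\begin{equation}
\|G_\lambda\|_w\le M_w\big(\|\psi\|_w+|q(\lambda)|\,\|\varphi\|_w\big).
\label{G}
\end{equation}

{\it The function $\omega$ is entire.} Given $\lambda_0\in\mathbb C$, choose
$\varphi$ with $n_\varphi(\lambda_0)=n_\J(\lambda_0)$. Then $q$ is holomorphic and
bounded in a disc $U$ centred at $\lambda_0$. The function $G_\lambda(z)$ is
holomorphic in $(z,\lambda)\in\mathbb C\times U$, and $\|G_\lambda\|_w$ is bounded on
$U$ by (\ref{G}). By Cauchy's inequalities, the Taylor series of $G_\lambda$ in
powers of $\lambda-\lambda_0$ converges in $P_w$. So $L(G_\lambda)$ is a holomorphic
extension of $\omega$ to a neighbourhood of $\lambda_0$.

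{\it The estimate.} For any non-zero $\varphi\in\J\cap P_w$, inequality (\ref{G})
gives
\begin{align*}
|\omega(\lambda)\varphi(\lambda)|
&\le M_w\|L\|_w\big(\|\psi\|_w|\varphi(\lambda)|+|\psi(\lambda)|\,\|\varphi\|_w\big)\\
&\le 2M_w\|L\|_w\|\psi\|_w\,\|\varphi\|_w\,w(\lambda)
\end{align*}
outside a discrete set, and hence everywhere. This is (\ref{mult}).

{\it The type.} We may assume $\omega\not\equiv0$. For a non-zero $\varphi\in\J$,
apply (\ref{mult}) with a weight whose segment is
$[\min\{c_\varphi,c_\psi\};\max\{d_\varphi,d_\psi\}]$. We obtain
$\omega\varphi\in P_w$, and (\ref{add}) yields
$$
d_\omega\le\max\{0,d_\psi-d_\varphi\},\qquad c_\omega\ge\min\{0,c_\psi-c_\varphi\}.
$$
Now let $\varphi$ vary. Since $d_\psi\le\sup d_\varphi$ and
$c_\psi\ge\inf c_\varphi$, we get $d_\omega\le0\le c_\omega$. Thus
$c_\omega=d_\omega=0$.
\end{proof}

We can now prove the criterion \cite[Theorem 1]{A}.

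\begin{theorem}
Let $\J$ be a stable submodule or, more generally, a submodule stable outside a
discrete set. Then $\J$ is weakly localizable if and only if
$\J(\varphi)\subset\J$ for some non-zero $\varphi\in\J$.
\label{t1}
\end{theorem}

\begin{proof}
Necessity follows from (\ref{nec}). Suppose that $\J(\varphi)\subset\J$, and let
$\psi\in\hJ$. Take any $L$ as above, put $\omega=\omega_{p\psi}$, and choose a weight
$w$ with $\varphi,\,p\psi\in P_w$.

If $\omega^n\varphi\in\J\cap P_w$, then $\omega^{n+1}\varphi\in P_w$ by (\ref{mult}).
As $\omega^{n+1}$ has minimal type, $\omega^{n+1}\varphi\in\J(\varphi)\subset\J$. So
(\ref{mult}) can be applied indefinitely, and
$$
|\omega(\lambda)|^n|\varphi(\lambda)|\le C^n\|\varphi\|_w\,w(\lambda),\qquad
\lambda\in\mathbb C,\quad n=1,2,\dots
$$
Taking $n$-th roots and letting $n\to\infty$, we find that $|\omega|\le C$ outside
the zeros of $\varphi$, and hence everywhere. By Liouville's theorem $\omega$ is
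constant, and $\psi\in\J$ by (\ref{test}).
\end{proof}

\begin{remark}
The tools used above are not new. Entire functions built from a functional and the
difference quotients of two functions occur in de~Branges' proof of his ordering
theorem \cite[Theorem 35]{dB} and in later work such as \cite[Section 4]{ABBH}. The
pointwise bound for $\omega\varphi$ in Lemma~\ref{main} has the form of the
inequality in Krasichkov-Ternovskii's definition of $b$-saturation \cite{KT1}.
Passing to the powers of a multiplier is the device of the first case in
Abuzyarova's proof, where it is credited to Krasichkov-Ternovskii \cite{KT2}.

The simplification comes from working with one explicit function $\omega$ that
serves all elements of $\J$ at once. Its type is found by varying the element, and
only then are its powers applied to the given $\varphi$. For this reason the
position of $[c_\varphi;d_\varphi]$ in $[c_\J;d_\J]$ plays no role.
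\label{credit}
\end{remark}

\medskip
{\bf 2.} The remainder of this section is not needed for the criterion. It shows
that Lemma~\ref{main} also yields the sufficient conditions of \cite[Theorem 2]{A}.

The {\it principal submodule} $\J_\varphi$ is the closure of $\varphi\,\mathbb C[z]$
in $\Pm$. The {\it completeness radius} $\rho_\Lambda$ of a sequence
$\Lambda=\{(\lambda_k,m_k)\}$ of multiple points is the infimum of those $r>0$ for
which the monomials $t^je^{-\ii\lambda_kt}$, $j<m_k$, are incomplete in $\E(-r;r)$.

\begin{theorem}
A submodule $\J$ as in Theorem~\ref{t1} is weakly localizable in each of the
following cases:

1) $\J_\varphi$ is weakly localizable for some non-zero $\varphi\in\J$;

2) $2\rho_{\Lambda_\J}<d_\J-c_\J$. This inequality always holds if $c_\J=a$ or
$d_\J=b$.
\label{t2}
\end{theorem}

\begin{proof}
1) By (\ref{nec}) applied to $\J_\varphi$, we have
$\J(\varphi)\subset\J_\varphi\subset\J$, and Theorem~\ref{t1} applies.

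2) Call a non-zero $\psi\in\hJ$ {\it interior} if
$[c_\psi;d_\psi]\subset(c_\J;d_\J)$. We claim that $\omega_\psi$ is then constant.
For small real $h\ne0$ the function $\psi_h=e^{-\ii hz}\psi$ lies in $\hJ$. If $g$
is admissible for $\psi$ in (\ref{om}), then $e^{-\ii h\lambda}g$ is admissible for
$\psi_h$. Therefore
$$
\omega_\psi(\lambda)=e^{\ii h\lambda}\omega_{\psi_h}(\lambda)
+L\Big(\frac{\psi-e^{\ii h\lambda}\psi_h}{z-\lambda}\Big),\qquad\lambda\notin Z .
$$
On the half-axis $\lambda=\ii y$, $hy\ge0$, we have $e^{\ii h\lambda}=e^{-|hy|}$. The
first term is bounded there because $\omega_{\psi_h}$ has minimal type, and the
second is bounded by (\ref{div}). Using both signs of $h$, we see that $\omega_\psi$
is bounded on the imaginary axis. Having minimal type, it is constant by the
Phragm\'en--Lindel\"of principle. Since $p\psi$ is interior together with $\psi$,
(\ref{test}) shows that $\J$ contains all interior functions.

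If $2\rho_{\Lambda_\J}<d_\J-c_\J$, the monomials of $\Lambda_\J$ are annihilated by a
non-zero distribution supported in a segment shorter than $d_\J-c_\J$. The transform
$\varphi$ of a suitable translate of this distribution is interior, and so are all
non-zero elements of $\J(\varphi)$. Thus $\varphi\in\J(\varphi)\subset\J$, and
Theorem~\ref{t1} applies.

Finally, if $c_\J=a$ or $d_\J=b$, any non-zero $\varphi\in\J$ satisfies
$2\rho_{\Lambda_\J}\le d_\varphi-c_\varphi<d_\J-c_\J$.
\end{proof}

\section{Dual assertions on $D$-invariant subspaces}

Let $W$ be a $D$-invariant subspace with discrete spectrum, and let $\J=\F(W^0)$.
The first statement is \cite[Theorem 4]{A}.

\begin{theorem}
The subspace $W$ admits weak spectral synthesis if and only if
$\J(\varphi)\subset\J$ for some non-zero $\varphi\in\J$.
\label{t3}
\end{theorem}

\begin{proof}
By part 3) of Proposition~\ref{dual}, $\J$ is stable outside the discrete set
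$\ii\sigma(W)$. Combine Theorem~\ref{t1} with part 2) of that proposition.
\end{proof}

In the same way, Theorem~\ref{t2} and Proposition~\ref{dual} give
\cite[Theorem 5]{A} and the positive results \cite[Theorems 1.1 and 1.3]{ABB}.

\begin{corollary}
The subspace $W$ admits weak spectral synthesis if $\J$ contains a generator of a
weakly localizable principal submodule, or if $2\rho_{\Lambda_\J}<|I_W|$, or if
$I_W$ is not compact. In particular, $W=\overline{\operatorname{span}\Exp W}$ when
$I_W=(a;b)$.
\end{corollary}

\end{document}
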